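# Transgressions are determined on the line: a short proof of Bunke's theorem on coarse Chern characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunke constructed a square that compares the analytic and the topological transgression to the Higson corona by means of two Chern characters. He proved that it commutes after projection to a finite complex, under a geometric hypothesis on the space. We give a short proof that needs neither the projection nor the hypothesis. We show that a natural transformation from a coarse homology theory to the Borel–Moore homology of the Higson corona is determined by its value on the real line. There the two transgressions are the index of the unilateral shift and the boundary of an interval.

## 1. Introduction

Let $\mathbf{BC}$ be the category of bornological coarse spaces and proper controlled maps [BE], and let $\partial X$ be the Higson corona of $X$. Put $M=\prod_{k\in\mathbb Z}\Sigma^{2k}H\mathbb C$, and let $M_{\rm BM}$ be Borel–Moore homology with coefficients in $M$. Bunke [Bu1] constructs two natural transformations out of algebraic coarse $K$-homology:

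$$\phi:\ K\mathcal X^{\rm ctr}(X)\xrightarrow{\ c\ }K\mathcal X(X)\xrightarrow{\ T^{\rm an}\ }\Sigma K^{\rm an}(\partial X)\xrightarrow{\ \mathrm{ch}^h\ }\Sigma M_{\rm BM}(\partial X),$$

$$\psi:\ K\mathcal X^{\rm ctr}(X)\xrightarrow{\ \mathrm{ch}^{\rm alg}\ }\mathrm{PCH}\mathcal X(X)\xrightarrow{\ \tau\ }\mathrm{PH}\mathcal X(X)\xrightarrow{\ T^{\rm top}P(\chi)\ }\Sigma M_{\rm BM}(\partial X).$$

The arrows are recalled in §3.1. The character $\mathrm{ch}^h$ depends on the choice of an $H\mathbb C$-linear equivalence $\theta:KU\wedge H\mathbb C\to M$. For a group $G$ there are equivariant versions

$$\phi^G,\psi^G:\ K\mathcal X^{G,\rm ctr}(X\otimes G_{can,max})\longrightarrow \Sigma M_{\rm BM}(\partial X)^{hG}.$$

These are the two paths around diagram (1.2) of [Bu1]. The problem is whether they agree.

### Known results

The question goes back to Roe. He proved the corresponding index formula for Dirac operators and for classes coming from a polyhedral corona [Ro, Prop. 5.29]. Ludewig and Thiang [LT] treated proper metric spaces and special cohomology classes. Engel and Ludewig [EL] treated manifolds whose compactification is a finite CW pair, under hypotheses on the class or on the assembly and comparison maps. These papers work with algebras of locally trace class operators.

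For the square above, the best results and the only proof I know are Bunke's. They assert that the two paths agree after composition with $\pi_*$, for certain partially defined maps $\pi:\partial X\dashrightarrow Y$.

1. There is a unique $\theta$ for which this holds when $X=\mathbb R$ and $\pi$ maps the positive end of $\partial\mathbb R$ to a point [Bu1, Prop. 1.3].
2. It then holds, naturally in $Y$, when $X$ is the cone $\mathcal O^\infty(Y)$ on a finite CW complex $Y$ [Bu1, Cor. 1.4].
3. It holds when $G$ is finite, $Y$ is homotopy equivalent to a finite $G$-CW complex, and $\pi$ comes from a "motivic transgression" [Bu1, Cor. 1.5].
4. It holds when $X$ is metrizable and $Y$ is a nonempty finite CW complex that is the boundary of a metrizable Higson-dominated compactification of $X$ [Bu1, Cor. 1.6].

Commutativity on the corona itself is left open there.

### New results

**Theorem A.**

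(a) *Up to homotopy there is a unique $H\mathbb C$-linear map $\theta$ such that $\pi_*\phi_{\mathbb R}\simeq\pi_*\psi_{\mathbb R}$, with $\pi$ as in 1. This map is an equivalence.*

(b) *For this $\theta$, we have $\phi\simeq\psi$ as natural transformations of spectrum-valued functors on $\mathbf{BC}$.*

(c) *For this $\theta$, we have $\phi^G_X\simeq\psi^G_X$ for every finite group $G$ and every $G$-bornological coarse space $X$.*

Part (a) gives statement 1. Composing (b) and (c) with $\pi_*$ gives statements 2–4, including the naturality in 2, without any hypothesis on $X$, $Y$ or $\pi$.

We deduce Theorem A from a classification of transgressions. For a functor $R:\mathbf{BC}\to\mathbf{Sp}$ put

$$DR=\operatorname{cofib}\big(R(\{0\})\to R(\mathbb N)\big).$$

If $R(\mathbb N)\simeq 0$, as for a coarse homology theory, then $DR\simeq\Sigma R(*)$.

**Theorem B.** *Let $E:\mathbf{BC}\to\mathbf{Sp}$ be a coarse homology theory. Let $F$ be a homotopy invariant functor from compact Hausdorff spaces to spectra that preserves cofiltered limits and satisfies $F(\emptyset)\simeq0$. For a natural transformation $T:E\to F\partial$ define*

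$$\kappa(T):\ \Sigma E(*)\simeq DE\xrightarrow{\ DT\ }D(F\partial)\simeq F(\partial\mathbb N)\longrightarrow F(*).$$

*Then $\kappa:\operatorname{Nat}(E,F\partial)\to\operatorname{map}(\Sigma E(*),F(*))$ is an equivalence of spectra.*

### Comparison with the earlier proof

Bunke's normalization uses a Paschke duality theorem. He passes from the line to cones using the homological properties of cones and a universal local homology theory. He passes to finite groups through coherent comparisons with Borel-equivariant theories. He reaches other spaces through the motivic transgression and two comparison theorems for Paschke morphisms.

None of these tools is needed here. Theorem B is proved from the axioms, using Urysohn's lemma and the convexity of the space of probability measures. Finite groups are handled by averaging. From [Bu1] we take only the construction of the square, which the statement presupposes. The other cited inputs are listed in §3.1.

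The idea of normalizing on the line is Bunke's. The view of coarse excision as descent comes from [BE], and Hartmann [Ha] related coarse covers to covers of the Higson corona. The spaces $W(X,\mathcal V)$ below are compact variants of the Vietoris thickenings of [AFV]. Theorem B is similar in spirit to Clausen's classification of cohomology theories on compact spaces [KNP, Thm. 3.6.13], which its proof does not use.

## 2. Proof of Theorem B

We work with $\infty$-categories, in a universe in which $\mathbf{BC}$ is small. We write $\operatorname{Nat}$ for the mapping spectrum in a functor category.

A bounded function $f$ on $X$ is a *Higson function* if, for each entourage $U$ and each $\varepsilon>0$, there is a bounded set $B$ such that $|f(x)-f(y)|\le\varepsilon$ whenever $(x,y)\in U$ and $x,y\notin B$. The algebra $C(\partial X)$ consists of the Higson functions modulo those that vanish at infinity. In particular, $\partial X=\emptyset$ if and only if $X$ is bounded.

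We use only two properties of a coarse homology theory $E$ [BE].

* **Flasqueness.** $E(X\otimes\mathbb N)\simeq0$ for all $X$.
* **Excision.** Let $(Y_i)$ be a directed family of subsets of $X$ such that every thickening $U[Y_i]$ lies in some $Y_j$. Let $Z\cup Y_i=X$ for some $i$. One calls $(Z,(Y_i))$ a *complementary pair*. Then the natural map
$$E(Z)\sqcup_{\operatorname{colim}_i E(Z\cap Y_i)}\operatorname{colim}_i E(Y_i)\longrightarrow E(X)$$
is an equivalence.

For a compact Hausdorff space $K$, let $\operatorname{Prob}(K)$ be the space of Radon probability measures on $K$ with the weak-$*$ topology. It is compact, convex and functorial in $K$, and it contains $K$ as the set of Dirac measures. Put

$$Q(X)=F(\operatorname{Prob}(\partial X)).$$

If $X$ is bounded then $Q(X)\simeq0$. Otherwise $Q(X)\simeq F(*)$ by convexity. In particular $DQ\simeq F(*)$.

We first classify the transformations into $Q$. We then show that replacing $F\partial$ by $Q$ loses nothing.

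**Lemma 1.** *The map $D:\operatorname{Nat}(E,Q)\to\operatorname{map}(DE,DQ)$ is an equivalence.*

*Proof.* Let $L$ be the constant functor with value $F(*)$, and let $L'$ be the cofibre of $Q\to L$. Both sides of the assertion are exact in the target functor, so it suffices to prove it for $L$ and for $L'$.

We have $DL\simeq0$. By naturality with respect to the inclusions $X\to X\otimes\mathbb N$, $x\mapsto(x,0)$, every transformation from $E$ to a constant functor factors through the functor $E(-\otimes\mathbb N)\simeq0$. This applies to all shifts of $L$, so $\operatorname{Nat}(E,L)\simeq0$ as well.

If $X$ is bounded, there is exactly one morphism $X\to *$, and $L'(X)\to L'(*)$ is an equivalence. If $X$ is unbounded, there is no such morphism, and $L'(X)\simeq0$. Thus $L'$ is the right Kan extension of its value at $*$, which gives
$$\operatorname{Nat}(E,L')\simeq\operatorname{map}(E(*),L'(*)).$$
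Since $E$ and $L'$ vanish on $\mathbb N$, suspension identifies this equivalence with $D$. ∎

By a *cover* of $\partial X$ we mean a nonempty finite collection $\mathcal V$ of open sets with union $\partial X$. Let $S(X,\mathcal V)$ be the sieve of all morphisms $g:A\to X$ such that $\partial g(\partial A)$ lies in a member of $\mathcal V$.

**Lemma 2.** *The map $\operatorname{colim}_{(A\to X)\in S(X,\mathcal V)}E(A)\to E(X)$ is an equivalence.*

*Proof.* Extend $E$ to a colimit-preserving functor on presheaves. On a sieve $S$ its value is $E(S)=\operatorname{colim}_{(A\to X)\in S}E(A)$. Call a sieve $S$ on $X$ *good* if $E(g^*S)\to E(A)$ is an equivalence for every morphism $g:A\to X$. Maximal sieves are good. We need two formal facts.

(i) *The sieve generated by a complementary pair is good.* As a presheaf, this sieve is $Z\sqcup_{\operatorname{colim}(Z\cap Y_i)}\operatorname{colim}Y_i$. Its pullback along $g$ is generated by the complementary pair $(g^{-1}Z,(g^{-1}Y_i))$. So (i) is the excision axiom.

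(ii) *If $S'$ is good and $g^*S$ is good for every $g\in S'$, then $S$ is good.* The hypotheses are stable under pullback, so it suffices to show that $E(S)\to E(X)$ is an equivalence. Colimits of presheaves commute with pullback, so
$$S\cap S'\simeq\operatorname{colim}_{g\in S}g^*S'\simeq\operatorname{colim}_{g\in S'}g^*S.$$
The first description shows that $E(S\cap S')\to E(S)$ is an equivalence. The second shows that $E(S\cap S')\to E(S')\simeq E(X)$ is an equivalence. This proves (ii). In particular, a sieve that contains a good sieve is good.

We now show that $S=S(X,\{V_1,\dots,V_n\})$ is good, by induction on $n$ and for all $X$ at once. For $n=1$ it is maximal. For $n>1$, Urysohn's lemma gives a continuous real function on $\partial X$ that equals $1$ outside $V_n$ and $0$ outside $V_1\cup\dots\cup V_{n-1}$. Represent it by a real Higson function $h$, and put
$$Z=\{h\le\tfrac12\},\qquad Y=\{h\ge\tfrac12\}.$$
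Let $S'$ be the sieve generated by the complementary pair $(Z,(U[Y])_U)$, where $U$ runs over the entourages. It is good by (i). Let $g:A\to X$ belong to $S'$.

If $g$ factors through $Z$, then $h\le\frac12$ on $\partial g(\partial A)$. Hence $\partial g(\partial A)\subseteq V_n$, and $g^*S$ is maximal.

Otherwise $g$ factors through some $U[Y]$. The Higson function $\max(\frac12-h,0)$ is zero on $Y$, so it vanishes at infinity on $U[Y]$. Hence $h\ge\frac12$ on $\partial g(\partial A)$, and the preimages of $V_1,\dots,V_{n-1}$ cover $\partial A$. The sieve of that cover is good by induction, and it is contained in $g^*S$.

In both cases $g^*S$ is good, so $S$ is good by (ii). ∎

*Proof of Theorem B.* Dirac measures give a map $j:\operatorname{Nat}(E,F\partial)\to\operatorname{Nat}(E,Q)$, and $\kappa\simeq D\circ j$. By Lemma 1 it suffices to prove that $j$ is an equivalence.

Let $\mathcal P$ be the category of pairs $(X,\mathcal V)$, where $\mathcal V$ is a cover of $\partial X$. A morphism is a morphism $f:X\to X'$ such that $\partial f$ maps each member of $\mathcal V$ into a member of $\mathcal V'$. Let $\mathcal T$ be the category of triples $(X,\mathcal V,g:A\to X)$ with $g\in S(X,\mathcal V)$. A morphism of triples is a morphism of pairs together with a compatible morphism $A\to A'$. There are forgetful functors
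$$\mathcal T\xrightarrow{\ q\ }\mathcal P\xrightarrow{\ p\ }\mathbf{BC},$$
and a functor $a:\mathcal T\to\mathbf{BC}$ that picks out $A$.

Composing with $f$ makes $q$ a cocartesian fibration, and pulling back covers makes $p$ a cartesian fibration. So left Kan extension along $q$ and right Kan extension $p_*$ along $p$ are computed on the fibres. Lemma 2 therefore says that $Ep$ is the left Kan extension of $Ea$ along $q$. For any functor $R:\mathcal P\to\mathbf{Sp}$ we obtain

$$\operatorname{Nat}(E,p_*R)\simeq\operatorname{Nat}(Ep,R)\simeq\operatorname{Nat}(Ea,Rq),\qquad (p_*R)(X)=\lim_{\mathcal V}R(X,\mathcal V).\tag{1}$$

The limit is cofiltered, because any two covers have a common refinement.

We apply (1) to two functors. The first is $R=Qp$, for which $p_*R\simeq Q$. The second is $R=FW$, where
$$W(X,\mathcal V)=\bigcup_{V\in\mathcal V}\operatorname{Prob}(\overline V)\ \subseteq\ \operatorname{Prob}(\partial X).$$
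This compact space is functorial on $\mathcal P$ and contains $\partial X$. For any two distinct points of $\partial X$ there is a cover in which no $\overline V$ contains both. A measure lying in every $W(X,\mathcal V)$ is therefore supported at a single point. Thus $\bigcap_{\mathcal V}W(X,\mathcal V)=\partial X$. Since $F$ preserves cofiltered limits, $p_*(FW)\simeq F\partial$.

For a triple in $\mathcal T$, the image of $\partial A$ lies in a member of $\mathcal V$. So there are natural maps
$$\partial A\to\operatorname{Prob}(\partial A)\to W(X,\mathcal V)\to\operatorname{Prob}(\partial X).$$
They induce
$$\operatorname{Nat}(E,F\partial)\xrightarrow{\ j\ }\operatorname{Nat}(E,Q)\xrightarrow{\ j'\ }\operatorname{Nat}(Ea,FWq)\xrightarrow{\ j''\ }\operatorname{Nat}(Ea,Qpq).$$
By naturality of $T$ with respect to $A\to X$, the transformation $j'j(T)$ is
$$E(A)\to E(X)\xrightarrow{\ T\ }F(\partial X)\to F(W(X,\mathcal V)).$$
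So $j'j$ is the equivalence (1) for $R=FW$. In the same way, $j''j'$ is the equivalence (1) for $R=Qp$. Hence $j'$ has both a right and a left inverse. It is therefore an equivalence, and so is $j$. ∎

## 3. Proof of Theorem A (a) and (b)

### 3.1. The arrows of the square

The following definitions are from [Bu1, §2]. The functors $K^{\rm an}$ and $M_{\rm BM}$ are defined on locally compact Hausdorff spaces and partially defined proper maps, and they vanish on $\emptyset$.

**Controlled categories.** An object $(H,\nu)$ of $\mathbf V^{\rm ctr}(X)$ is a Hilbert space $H=\bigoplus_{x\in X}H_x$ that is finite-dimensional over each bounded set. Here $\nu(f)$ denotes multiplication by a bounded function $f$. Morphisms are bounded operators whose matrices are supported in an entourage. The norm completion is $\mathbf V(X)$.

Write $\mathcal L^1$ for the trace class operators, and $X_U$ for $X$ with the coarse structure generated by $U$. Then
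$$K\mathcal X^{\rm ctr}=KH(\mathcal L^1\otimes\mathbf V^{\rm ctr}),\qquad K\mathcal X=K^{\rm top}(\mathbf V),\qquad \mathrm{PCH}\mathcal X(X)=\operatorname{colim}_U HP(\mathbf V^{\rm ctr}(X_U)).$$
The map $c$ is the comparison from homotopy $K$-theory to topological $K$-theory. The map $\mathrm{ch}^{\rm alg}$ is the Chern character $KH\to HP$ followed by the trace of $\mathcal L^1$. Both are natural in the categories to which they are applied.

**The analytic side.** Let $\mathbf K\subseteq\mathbf B$ be the categories of Hilbert spaces with compact and with bounded operators. The spectrum $K^{\rm an}(Y)$ is the $E$-theory mapping spectrum from $C_0(Y)$ to $\mathbf K$. The $KU$-linear map $T^{\rm an}$ tensors a class with $C(\partial X)$, applies
$$\mu:C(\partial X)\otimes\mathbf V(X)\to\mathbf B/\mathbf K,\qquad f\otimes b\mapsto[\nu(f)b],$$
and then applies the boundary map of $\mathbf K\to\mathbf B\to\mathbf B/\mathbf K$. At a point, the natural transformation $\mathrm{ch}^h:K^{\rm an}\to M_{\rm BM}$ is $\theta\epsilon$, where $\epsilon:KU\to KU\wedge H\mathbb C$ is the unit.

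**The homological side.** Let $H\mathcal X$ be the homology of locally finite controlled chains with complex coefficients. Then $\mathrm{PH}\mathcal X(X)=\operatorname{colim}_U\prod_k\Sigma^{2k}H\mathcal X(X_U)$. The map $\tau$ sends $b_0\otimes\dots\otimes b_n$ to the chain
$$(x_0,\dots,x_n)\mapsto\operatorname{tr}\big(b_0(x_n,x_0)\,b_1(x_0,x_1)\cdots b_n(x_{n-1},x_n)\big).$$
We understand this chain to be antisymmetrized, so that $\tau$ kills the image of Connes' operator. The convention does not affect the arguments below.

Let $H\mathbf P(X)=\operatorname{colim}_UH\mathbb C_{\rm BM}(P_UX)$, where $P_UX$ is the Rips complex. The character $\chi:H\mathcal X\to H\mathbf P$ sends a tuple to the simplex it spans. At a point it is the identity of $H\mathbb C$. The map $T^{\rm top}:H\mathbf P\to\Sigma H\mathbb C_{\rm BM}\partial$ comes from the boundary maps of the Higson compactifications of the $P_UX$. The last arrow of $\psi$ maps to a product, and its $k$-th component is $\Sigma^{2k}(T^{\rm top}\chi)\circ\mathrm{pr}_k$.

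**Cited facts.** It is part of this set-up that $K\mathcal X^{\rm ctr}$, $K\mathcal X$ and $H\mathbf P$ are coarse homology theories; for the first see [Bu2, Thm. 7.2]. The hypotheses on $F$ in Theorem B are among the axioms of a Borel–Moore homology theory. Beyond this we use two known computations of coefficients.

* **(C1)** The comparison map $KH(\mathcal L^1)\to K^{\rm top}(\mathcal L^1)\simeq KU$ is an equivalence [CTh, Thm. 6.2.1]; see also [Bu2, Cor. 13.25].
* **(C2)** The Chern character followed by the trace induces an isomorphism $KH_*(\mathcal L^1)\otimes\mathbb C\to HP_*(\mathbb C)$ [CTa, Prop. 3.3, for the trivial group].

The category $\mathbf V^{\rm ctr}(*)$ is Morita equivalent to $\mathbb C$. So (C1) and (C2) describe $c$ and $\mathrm{ch}^{\rm alg}$ at a point.

### 3.2. The computation on the line

The partially defined map $\pi:\partial\mathbb R\dashrightarrow *$ is dual to the homomorphism $\mathbb C\to C(\partial\mathbb R)$ that sends $1$ to the characteristic function of $[0,\infty)$. We also write $\pi$ for its restriction to $\partial\mathbb Z$.

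For a coarse homology theory $E$, the inclusions induce equivalences
$$DE\xrightarrow{\ \simeq\ }\operatorname{cofib}\big(E(-\mathbb N)\to E(\mathbb Z)\big)\xleftarrow{\ \simeq\ }E(\mathbb Z)\xrightarrow{\ \simeq\ }E(\mathbb R),$$
by Mayer–Vietoris, flasqueness and coarse invariance respectively. The map $\pi$ is defined everywhere on $\partial\mathbb N$ and nowhere on $\partial(-\mathbb N)$. Under these equivalences, each of our transgressions $T$ therefore satisfies
$$\kappa(T)\simeq\pi_*T_{\mathbb Z}\simeq\pi_*T_{\mathbb R}.\tag{2}$$

**Lemma 3.** *The maps $\kappa(T^{\rm an}):\Sigma KU\to\Sigma KU$ and $\kappa(T^{\rm top}):\Sigma H\mathbb C\to\Sigma H\mathbb C$ are equivalences.*

*Proof.* The maps are linear over $KU$ and $H\mathbb C$ respectively. It thus suffices to show that each hits a generator in degree $1$. We use (2).

Let $P$ be multiplication by the characteristic function of $\mathbb N$. By definition, $\pi_*T^{\rm an}_{\mathbb Z}$ is induced by the functor $\mathbf V(\mathbb Z)\to\mathbf B/\mathbf K$, $b\mapsto[Pb]$, followed by the boundary map. It sends the class of the bilateral shift $s$ on $\ell^2(\mathbb Z)$ to the Fredholm index of $PsP+1-P$, up to sign. This is the index of the unilateral shift, which is $-1$.

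The Rips complex of $\mathbb Z$ at scale $1$ is $\mathbb R$, and its Higson compactification maps to $[-\infty,+\infty]$. By naturality of boundary maps, $\pi_*T^{\rm top}_{\mathbb Z}$ sends the fundamental class of $\mathbb R$ to the coefficient of $+\infty$ in the boundary of that interval. This coefficient is $\pm1$. ∎

*Proof of (a) and (b).* Take $E=K\mathcal X^{\rm ctr}$ and $F=\Sigma M_{\rm BM}$. Write $\sigma_{\rm pt}$ for the value of a transformation $\sigma$ at a point. The definition of $\kappa$ gives
$$\kappa(\phi)\simeq\Sigma(\theta\epsilon)\circ\alpha,\qquad\text{where }\alpha=\kappa(T^{\rm an})\circ\Sigma c_{\rm pt},$$
$$\kappa(\psi)\simeq\Big(\prod_k\Sigma^{2k}\kappa(T^{\rm top})\Big)\circ\Sigma\tau_{\rm pt}\circ\Sigma\,\mathrm{ch}^{\rm alg}_{\rm pt}.$$

The map $\alpha$ is an equivalence by (C1) and Lemma 3.

The map $\tau_{\rm pt}:HP(\mathbb C)\to M$ is also an equivalence. Indeed, both sides have homotopy $\mathbb C$ in even degrees and $0$ in odd degrees. In each even degree, $HP(\mathbb C)$ is generated by a cycle whose component of Hochschild degree $0$ is $1$, and $\tau$ sends this component to the $0$-chain $1$. By (C2) and Lemma 3, it follows that the $H\mathbb C$-linear extension $\Sigma E(*)\wedge H\mathbb C\to\Sigma M$ of $\kappa(\psi)$ is an equivalence.

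By (2), the condition in (a) is $\kappa(\phi)\simeq\kappa(\psi)$, that is,
$$\Sigma(\theta\epsilon)\simeq\kappa(\psi)\circ\alpha^{-1}.$$
Since $KU\wedge H\mathbb C$ is the free $H\mathbb C$-module on $KU$, this equation has exactly one $H\mathbb C$-linear solution $\theta$ up to homotopy. By the previous paragraph the solution is an equivalence. This proves (a).

For this $\theta$ we have $\kappa(\phi)\simeq\kappa(\psi)$, so $\phi\simeq\psi$ by Theorem B. This proves (b). ∎

## 4. Proof of Theorem A (c)

Put $X'=X\otimes G_{can,max}$. The second factor is bounded, so the projection $\mathrm{pr}:X'\to X$ is a morphism. The categories $\mathbf V^{G,\rm ctr}(X')\subseteq\mathbf V^G(X')$ have objects $(H,\rho,\nu)$, where $\rho$ is a unitary representation covering the action on $X'$. Their morphisms are equivariant operators. By definition,
$$\phi^G=(\mathrm{ch}^h)^{hG}\circ\beta\circ T^{G,\rm an}\circ c^G,$$
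$$\psi^G=(T^{\rm top}P(\chi))^{hG}\circ\mathrm{pr}_*\circ\beta\circ\tau^G\circ\mathrm{ch}^{G,\rm alg}.$$

The arrows with superscript $G$ follow the recipes of §3.1 for these categories. They use invariant chains, equivariant $E$-theory, and the multiplication $\mu^G(f\otimes b)=[\nu(f\circ\mathrm{pr})b]$. The arrows with superscript $hG$ are induced on homotopy fixed points. The maps $\beta$ go from an equivariant theory to the corresponding homotopy fixed point theory.

Write $\iota$ for the canonical map from a homotopy fixed point theory to the underlying theory. It satisfies $\iota\sigma^{hG}\simeq\sigma\iota$ for every transformation $\sigma$. We need to know only the composites $\iota\beta$, and both of them forget the action.

* On analytic $K$-homology, $\iota\beta$ is by definition the forgetful functor from equivariant $E$-theory to $E$-theory, followed by $(H,\rho)\mapsto H$.
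* On coarse homology, $\beta$ is the transfer to the disjoint union of the sheets $X'\times\{g\}$, $g\in G$. Thus $\iota\beta$ copies an invariant chain to every sheet and reads off the sheet $g=e$. This is the inclusion of invariant chains into all chains.

Let $r$ be the functor $(H,\rho,\nu)\mapsto(H,\mathrm{pr}_*\nu)$ from the equivariant categories over $X'$ to the ordinary categories over $X$. We claim that
$$\iota\,\phi^G_X\simeq\phi_X\,r_*\qquad\text{and}\qquad\iota\,\psi^G_X\simeq\psi_X\,r_*.\tag{3}$$

The maps $c$ and $\mathrm{ch}^{\rm alg}$ commute with $r_*$ because they are natural in the category.

The formula for $\tau^G$ does not involve $\rho$, and $\tau$ is natural for $\mathrm{pr}$. So $\mathrm{pr}_*\,\iota\beta\,\tau^G=\tau\,r_*$ already on chains. This gives the second identity in (3).

The forgetful functor on $E$-theory preserves tensor products and boundary maps. Moreover $\nu(f\circ\mathrm{pr})=(\mathrm{pr}_*\nu)(f)$, so forgetting $\rho$ turns $\mu^G$ into $\mu\circ(\mathrm{id}\otimes r)$. Hence $\iota\beta\,T^{G,\rm an}\simeq T^{\rm an}r_*$. This gives the first identity in (3).

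By (3) and part (b), $\iota\phi^G_X\simeq\iota\psi^G_X$. Finally, $M_{\rm BM}(\partial X)$ is an $H\mathbb C$-module with $G$-action, that is, a complex of $\mathbb C[G]$-modules. Since $G$ is finite, averaging over $G$ gives a left inverse of
$$\iota:M_{\rm BM}(\partial X)^{hG}\to M_{\rm BM}(\partial X).$$
Therefore $\phi^G_X\simeq\psi^G_X$. ∎

## 5. A consequence

Bunke [Bu1, §1.1] asks for a construction that associates to a coarse homology theory a Borel–Moore homology theory together with a natural transgression. For spectrum-valued theories and the trivial group, Theorem B provides one. Every such theory $E$ has a transgression
$$E\longrightarrow\Sigma\,E(*)_{\rm BM}\circ\partial$$
with $\kappa=\mathrm{id}$, defined on all of $\mathbf{BC}$ and unique up to equivalence. Every other transgression from $E$ to a theory $\Sigma C_{\rm BM}\circ\partial$, for a spectrum $C$, is obtained from it by a map of coefficients $E(*)\to C$, unique up to homotopy.
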